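# Optimal kernel conditions in Lorentz space estimates for rough operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seeger and Tao proved that homogeneous singular integrals and the associated maximal operators map $H^1$ to $L^{1,2}$ if the kernel is in $L\log^2L$ on the sphere. We show that $L\log L$ suffices in every dimension. For singular integrals this is the optimal Orlicz condition. In the plane we go further: the singular integral estimate holds for all kernels in $H^1(S^1)$, and the maximal estimate holds under the optimal condition $L\log^{1/2}L$.

## 1. Introduction

We study how large the kernel of a rough homogeneous operator may be if the operator is to map the Hardy space $H^1(\mathbb R^d)$, $d\ge2$, into the Lorentz space $L^{1,2}$. Fix $\chi_0\in C_0^\infty(\mathbb R^d)$, and for $\Omega\in L^1(S^{d-1})$ let

$$T_\Omega f(x)=\mathrm{p.v.}\int\frac{\Omega(y/|y|)}{|y|^d}f(x-y)\,dy,\qquad \mathcal M_\Omega f(x)=\sup_{h>0}\Big|\int h^{-d}\chi_0\big(\tfrac yh\big)\Omega\big(\tfrac y{|y|}\big)f(x-y)\,dy\Big|.$$

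In the case of $T_\Omega$ we always assume $\int\Omega=0$.

The operator $T_\Omega$ is bounded on $L^p$, $1<p<\infty$, if $\Omega\in L\log L$ [1], and more generally if $\Omega\in H^1(S^{d-1})$ [5], [11]. Both operators are of weak type $(1,1)$ if $\Omega\in L\log L$ [3], [4], [12]. Seeger and Tao [13] showed that both map $H^1$ to $L^{1,2}$ if $\Omega\in L\log^2L$, or if a square function of the kernel lies in $L\log L$. By an example of Christ given there, $L^{1,2}$ cannot be replaced by $L^{1,q}$ with $q<2$. We know of no later improvement of their hypotheses.

Beyond $L\log L$ even weak type bounds seem to be known only for special kernels. Stefanov [14] treats $T_\Omega$ for equidistributed sums of $H^1(S^1)$ atoms, and Chen and Ji [2] treat the maximal operator for a class defined by Hausdorff content.

### Singular integrals

As in [13], $H^{1,2}$ is defined by requiring the Littlewood–Paley square function to lie in $L^{1,2}$.

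**Theorem 1.1.** *If $\Omega\in L\log L(S^{d-1})$, then $T_\Omega$ maps $H^1$ to $L^{1,2}$ and to $H^{1,2}$, with norm $\lesssim\|\Omega\|_{L\log L}$.*

**Theorem 1.2.** *If $d=2$ and $\Omega\in H^1(S^1)$, then $T_\Omega$ maps $H^1$ to $L^{1,2}$ and to $H^{1,2}$, with norm $\lesssim\|\Omega\|_{H^1(S^1)}$.*

No weaker Orlicz norm can be used in Theorem 1.1. Let $\Omega_N=2^N1_{\{|y_1|<2^{-N}\}}$, so that $\|\Omega_N\|_{L\log^aL}\approx N^a$, and subtract its mean. The resulting multiplier is continuous away from the origin, and at $e_1$ it has size $\gtrsim N$. Test on $\varepsilon^de^{ix_1}\Phi(\varepsilon x)$, with $\hat\Phi\in C_0^\infty$, and let $\varepsilon\to0$. This shows that even the $H^1\to L^{1,\infty}$ norm is $\gtrsim N$.

### Maximal operators

**Theorem 1.3.** *The operator $\mathcal M_\Omega$ maps $H^1$ to $L^{1,2}$*

*(i) with norm $\lesssim\|\Omega\|_{L\log L}$, for all $d\ge2$;*

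*(ii) with norm $\lesssim\|\Omega\|_{L\log^{1/2}L}$, if $d=2$.*

Part (ii) is optimal in the Orlicz scale. Let $\chi_0=1$ near $0$, and let $a(x)=a_1(x_1)a_2(x')$ be a smooth atom with $\int a_1=0$ and $\int a_2=1$. If $|x'|=r$ and $1\ll r\ll2^N$, then

$$\int\Omega_N(y/|y|)\,a(x-y)\,dy=2ra_1(x_1)+O(1+2^{-N}r^2).$$

Hence $\mathcal M_{\Omega_N}a\gtrsim r^{1-d}$ on a set of measure $\approx r^{d-1}$, for about $N$ dyadic values of $r$. Thus $\|\mathcal M_{\Omega_N}a\|_{L^{1,2}}\gtrsim N^{1/2}$.

**Remark 1.4.** We have not been able to prove or disprove Theorem 1.2 or Theorem 1.3(ii) for $d\ge3$. Their proofs use the fact that disjoint arcs of directions correspond to disjoint frequency sectors, and this is special to the plane.

Here is the idea behind Theorem 1.1. We replace the interpolation between $L^1$ and $L^{1,\infty}$ in [13] by a duality argument. If $\Omega$ has mass one and height $2^N$, then at each level only $O(N)$ scales of an atom escape the microlocal estimate of [12]. An entropy inequality shows that the squares of the $L^1$ norms of all the scales sum to $O(N)$. The Cauchy–Schwarz inequality then gives the bound $N^{1/2}\cdot N^{1/2}$.

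Section 2 contains preliminaries, and §3 proves Theorems 1.1 and 1.3(i). A covering lemma is proved in §4. In §5 we decompose the planar operators into wave packets, in the spirit of [9], and prove Theorem 1.3(ii). Theorem 1.2 is proved in §6 and §7.

## 2. Preliminaries

**Notation.** A dyadic cube $I$ has center $x_I$ and sidelength $\ell(I)=2^{i_I}$. We write $AR$ for the concentric dilate of $R$, and $\langle F\rangle_R$ for the average of $F$ on $R$. Fix a radial Schwartz function $\psi$ with $\hat\psi$ supported in an annulus and $\sum_i\hat\psi(2^i\xi)^2=1$, and put $\psi_i=2^{-id}\psi(2^{-i}\cdot)$. For standard facts on $H^1$ see [15]. We prove estimates for $f$ in dense subclasses, and the general case follows by the usual limiting arguments.

### 2A. A duality criterion

Let sets $E_n$, $n\in\mathbb Z$, with $|E_n|\le B2^{-n}$ be given. A *test function* is a finite sum $g=\sum b_ng_n$, where $b_n\ge0$, $\sum b_n^2\le1$, and $|g_n|\le1_{A_n}$ for bounded, pairwise disjoint sets $A_n$ satisfying

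$$A_n\cap E_n=\emptyset,\qquad|A_n|\le2B2^{-n}.$$

**Lemma 2.1.** *If $u\in L^1_{loc}$ and $|\int ug|\le C$ for all test functions $g$, then $\|u\|_{L^{1,2}}\lesssim C$.*

**Proof.** We may assume that $u$ has bounded support. Let $u^*$ be its decreasing rearrangement. Choose nested sets $U_n$ with $|U_n|=2B2^{-n}$ on which $|u|\ge u^*(|U_n|)$. The sets $U_{n-1}\setminus(U_n\cup E_n)$ are disjoint, with measure between $B2^{-n}$ and $2B2^{-n}$. Let $g_n=\overline{\operatorname{sgn}u}$ on these sets. Then $\int ug_n\ge B2^{-n}u^*(4B2^{-n})$, and we take the supremum over $(b_n)$. ∎

### 2B. Reduction to slopes

Write $x=t(1,\theta)$. After a partition of unity and rotations, we may assume that

$$\Omega(x/|x|)|x|^{-d}\,dx=\varphi(\theta)\,d\theta\,\frac{dt}t\qquad(t>0),$$

with $\varphi$ supported in $[0,1)^{d-1}$. For $\chi\in C_0^\infty(\frac12,2)$ define

$$A_{j,\theta}f(x)=\int\chi(2^{-j}t)f(x-t(1,\theta))\frac{dt}t,\qquad K_j[\varphi]*f=\int\varphi(\theta)A_{j,\theta}f\,d\theta.$$

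For $T_\Omega$ we choose $\chi$ with $\sum_j\chi(2^{-j}t)=1$.

For $\mathcal M_\Omega$ it suffices to estimate $\sup_j|K_j[\varphi]*f|$. To see this, split the kernel dyadically in $t$. On $t\approx2^j\lesssim h$ the amplitude is $O((2^j/h)^d)$, together with its derivatives in $(2^{-j}t,\theta)$. Expanding it in a Fourier series dominates $\mathcal M_\Omega f$ by a rapidly convergent sum of dyadic maximal functions, with $\chi$ and $\varphi$ multiplied by characters. Our bounds involve only finitely many derivatives of $\chi$, so this sum converges in the quasi-normed space $L^{1,2}$.

In both cases we must therefore estimate $\sum_j1_{S_j}K_j[\varphi]*f$, where the sets $S_j$ are either all equal to $\mathbb R^d$ or pairwise disjoint. We write $g^j=g1_{S_j}$ and $g_n^j=g_n1_{S_j}$.

The $H^{1,2}$ bounds follow from the $L^{1,2}$ bounds. Apply the latter to $\sum\pm\psi_i*f$, and use Khintchine's inequality with exponent $1/2$ and the triangle inequality in $L^{2,4}$.

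### 2C. An entropy inequality

Consider functions supported in $[0,1)^{d-1}$ with

$$\|\varphi\|_1\le1,\qquad\|\varphi\|_\infty\le2^N,\qquad N\ge1.\tag{2.1}$$

If $a>0$ and $\|\varphi\|_{L\log^aL}\le1$, then

$$\varphi=\sum_{N=2,4,8,\dots}w_N\varphi^N,\qquad\sum_NN^aw_N\lesssim1,\tag{2.2}$$

where each $\varphi^N$ satisfies (2.1). Indeed, let $w_N\varphi^N$ be the restriction of $\varphi$ to $\{2^{N/4}<|\varphi|\le2^{N/2}\}$, or to $\{|\varphi|\le2\}$ if $N=2$. Let $w_N$ be its $L^1$ norm plus $2^{-N/2}$.

Let $\mathbb E_k$ be the conditional expectation at scale $2^{-k}$ for a dyadic grid, and let $\Delta_k=\mathbb E_k-\mathbb E_{k-1}$. Set

$$\epsilon_k(e)=\int_e\frac{|\Delta_k\varphi|^2}{\mathbb E_{k-1}|\varphi|},\qquad\epsilon_k=\epsilon_k(\mathbb R^{d-1}).$$

By Cauchy–Schwarz, for grid cubes $e$ of side greater than $2^{-k}$,

$$\|\Delta_k\varphi\|_{L^1(e)}^2\le\epsilon_k(e)\int_e|\varphi|.\tag{2.3}$$

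**Lemma 2.2.** *If (2.1) holds, then $\sum_{k\ge1}\epsilon_k\lesssim N$.*

**Proof.** Splitting $\varphi$ into four parts, we may assume $\varphi\ge0$. Let $\Phi(x)=x\log x$. Since $\mathbb E_k\varphi\le2^{d-1}\mathbb E_{k-1}\varphi$, Taylor's formula gives

$$\Phi(\mathbb E_k\varphi)-\Phi(\mathbb E_{k-1}\varphi)-\Phi'(\mathbb E_{k-1}\varphi)\Delta_k\varphi\ge2^{-d}\frac{(\Delta_k\varphi)^2}{\mathbb E_{k-1}\varphi}.$$

Integrate and sum in $k$. The left side gives at most $\int\Phi(\varphi)-\int\Phi(\mathbb E_0\varphi)\lesssim N$. ∎

## 3. Kernels in $L\log L$

Let $f=\sum c_Ia_I$ be a finite sum over dyadic cubes, with $c_I\ge0$ and $\sum c_I=1$. Here $a_I$ is supported in $3I$, has mean zero, and satisfies $|a_I|\le|I|^{-1}$.

The scales $j\le i_I$ contribute a function supported in $CI$ with $L^1$ norm $O(1)$. For the maximal operator this follows from the size of $a_I$. For $T_\Omega$, the contribution is $T_\Omega a_I$ minus the terms with $j>i_I$. Only boundedly many of those terms meet $CI$, and $T_\Omega$ is bounded on $L^2$. Thus we need only consider $j>i_I$.

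Put $\varphi_0=\mathbb E_0\varphi$ and $\varphi_k=\Delta_k\varphi$ for $k\ge1$. The first estimate below is an $L^2$ variant of [13, Lemma 7.1].

**Lemma 3.1.** *Assume (2.1). For $j>i_I$ and $k\ge0$,*

$$\|K_j[\varphi_k]*a_I\|_1\lesssim2^{-|k-(j-i_I)|/4}\|\varphi_k\|_2.\tag{3.1}$$

*Moreover,*

$$\sum_{j>i_I}\|K_j[\varphi]*a_I\|_1^2\lesssim N.\tag{3.2}$$

**Proof.** By scaling let $i_I=0$, and write $a=a_I$. The gradient of $K_j[\varphi_k]$ is a measure of mass $\lesssim2^{k-j}\|\varphi_k\|_1$. Hence

$$\|K_j[\varphi_k]*a\|_1\lesssim2^{k-j}\|\varphi_k\|_1,\tag{3.3}$$

which proves (3.1) for $k\le j$.

Now let $h$ be supported in a dyadic cube $e$ of side $2^{-j}$. For $t\approx2^j$, the convolution of $t^{1-d}h(\cdot/t)$ with $a(y_1,\cdot)$ is supported in a cube of side $O(1)$. The inequalities of Minkowski and Cauchy–Schwarz, and Plancherel's theorem in $x'$, give

$$\|K_j[h]*a\|_1^2\lesssim\int\alpha(\xi')\int_{1/2}^2|\hat h(2^jt\xi')|^2\,dt\,d\xi'.\tag{3.4}$$

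Here $\alpha(\xi')=\int|\widehat{a(y_1,\cdot)}(\xi')|^2dy_1$, so $\int\alpha\lesssim1$.

If $k>j$, then $\varphi_k1_e$ is constant on cubes of side $2^{-k}$ and has mean zero on their parents. With $\gamma(x)=\min(x,1/x)$ it follows that

$$|\widehat{\varphi_k1_e}(\xi')|\lesssim\gamma(2^{-k}|\xi'|)\,\|\varphi_k\|_{L^1(e)}.\tag{3.5}$$

Take $h=\varphi_k1_e$ and $u=k-j>0$. For $|\xi'|\le2^{u/2}$, the inner integral in (3.4) is $\lesssim2^{-u}|e|\|h\|_2^2$ by (3.5). For larger $\xi'$, apply Plancherel's theorem on the line through $\xi'$. The projection of $h$ to that line has squared $L^2$ norm $\lesssim2^{-j(d-2)}\|h\|_2^2$, so the inner integral is $\lesssim|\xi'|^{-1}|e|\|h\|_2^2$. Thus $\|K_j[h]*a\|_1\lesssim2^{-u/4}|e|^{1/2}\|h\|_2$, and summing in $e$ proves (3.1).

For (3.2), take $h=\sum_{k>j}\varphi_k1_e$ and put $\alpha_u=\int\alpha(\xi')\gamma(2^{-u}|\xi'|)\,d\xi'$. Then $\sum_u\alpha_u\lesssim1$. By (3.4), (3.5) and (2.3),

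$$\|K_j[\varphi-\mathbb E_j\varphi]*a\|_1\lesssim\sum_e\Big(\int_e|\varphi|\Big)^{1/2}\Big(\sum_{u\ge1}\alpha_u\epsilon_{j+u}(e)\Big)^{1/2}\le\Big(\sum_{u\ge1}\alpha_u\epsilon_{j+u}\Big)^{1/2}.$$

By (3.3) and (2.3),

$$\|K_j[\mathbb E_j\varphi]*a\|_1\lesssim2^{-j}+\sum_{1\le k\le j}2^{k-j}\epsilon_k^{1/2}.$$

Square both bounds, sum in $j$, and apply Lemma 2.2. ∎

Let $F=\sum c_I1_I/|I|$. For each $n$, consider the maximal dyadic cubes $J$ with $\langle F\rangle_J>2^n$, and let $E_n$ be the union of their dilates $CJ$. Then $|E_n|\lesssim2^{-n}$, and $E_n$ does not depend on $\varphi$.

Let $J_n(I)$ be the maximal cube containing $I$, or $I$ itself if there is none, and denote its side by $2^{j_n(I)}$. The function

$$W_n=\sum_Ic_I\frac{1_{J_n(I)}}{|J_n(I)|}$$

has integral $1$ and is $O(2^n)$, so $\|W_n\|_2\lesssim2^{n/2}$. For a test function $g$ put

$$\Gamma_{I,j,n}(\theta)=\int(A_{j,\theta}a_I)\,g_n^j,\qquad\theta\in[0,1)^{d-1}.$$

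This is $O(1)$, and it vanishes for $i_I<j\le j_n(I)$. The next lemma is a dual form of the argument in [12]; compare [13, Lemma 7.3].

**Lemma 3.2.** *For $s\ge1$, $\ \sum_Ic_I\|\Gamma_{I,j_n(I)+s,n}\|_2\lesssim2^{-s/8}$.*

**Proof.** By Cauchy–Schwarz it suffices to bound the same sum with $L^1$ norms by $2^{-s/4}$. Write $j=j_n(I)+s$, and divide $[0,1)^{d-1}$ into cubes $e$ of side $2^{-s}$ with centers $\theta_e$. Let $Q_e$ have symbol $\zeta(2^{s/2}\xi\cdot(1,\theta_e)/|\xi|)$, where $\zeta\in C_0^\infty$ is even and equals $1$ on $[-d,d]$. Each $\xi$ lies in the supports of a fraction $O(2^{-s/2})$ of these symbols, so

$$\sum_e|e|\,\|Q_eh\|_2^2\lesssim2^{-s/2}\|h\|_2^2.\tag{3.6}$$

Split $g_n^j=Q_eg_n^j+(1-Q_e)g_n^j$ when $\theta\in e$. Let $M_e$ be the maximal operator over the dilates of a tube with direction $(1,\theta_e)$ and eccentricity $2^{-s}$. It is bounded on $L^2$, uniformly in $e$.

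The function $\int_e|A_{j,\theta}a_I|\,d\theta$ is $O(2^{-jd})$. It is supported in such a tube around $J_n(I)$, of length $C2^j$ and measure $\approx2^{jd}|e|$. Hence the first terms contribute at most a constant times

$$\sum_e|e|\int W_n\sup_jM_e(Q_eg_n^j)\lesssim2^{n/2}\,2^{-s/4}\,\|g_n\|_2\lesssim2^{-s/4}.$$

Here we used (3.6) and the fact that the distinct functions among the $g_n^j$ have disjoint supports.

For the second terms it suffices to show that $\|A_{j,\theta}(1-Q_e)a_I\|_1\lesssim2^{-s/4}$ for $\theta\in e$. Write $a_I=\sum_i\psi_i*\psi_i*a_I$.

The symbol of $Q_e\psi_i$ is a bump function adapted to a box, so $\|Q_e\psi_i\|_1\lesssim1$. By cancellation $\|\psi_i*a_I\|_1\lesssim2^{i_I-i}$. Since $i_I\le j-s$, the terms with $i\ge j-3s/4$ contribute $O(2^{-s/4})$.

If $i<j-3s/4$, then $2^j|\xi\cdot(1,\theta)|\gtrsim2^{j-i-s/2}\ge2^{(j-i)/3}$ on the Fourier support of $(1-Q_e)\psi_i$. The symbol of $A_{j,\theta}$ is a Schwartz function of $2^j\xi\cdot(1,\theta)$. Therefore $\|A_{j,\theta}(1-Q_e)\psi_i\|_1\lesssim2^{i-j}$, and these terms sum to $O(2^{-3s/4})$. ∎

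**Proof of Theorems 1.1 and 1.3(i).** Let $X_{I,j,n}=|\int\varphi\,\Gamma_{I,j,n}|$. By Lemma 2.1 and (2.2), it suffices to show that (2.1) implies

$$\sum_nb_n\sum_Ic_I\sum_{j>j_n(I)}X_{I,j,n}\lesssim N.$$

Put $\beta_{I,j}=\|K_j[\varphi]*a_I\|_1$. Since the $g_n$ have disjoint supports, $\sum_nX_{I,j,n}\le\beta_{I,j}$. For fixed $I$, the terms with $j\le j_n(I)+8N$ therefore satisfy

$$\sum_{n,j}b_nX_{I,j,n}\le\Big(\sum_{n,j}b_n^2\frac{X_{I,j,n}}{\beta_{I,j}}\Big)^{1/2}\Big(\sum_{n,j}X_{I,j,n}\beta_{I,j}\Big)^{1/2}\le(8N)^{1/2}\Big(\sum_{j>i_I}\beta_{I,j}^2\Big)^{1/2}.$$

This is $O(N)$ by (3.2).

For $j>j_n(I)+8N$, expand $\varphi=\sum_k\varphi_k$ and put $X^k_{I,j,n}=|\int\varphi_k\Gamma_{I,j,n}|$. Fix $u\in\mathbb Z$ and take $k=j-i_I+u$. Since $X^k_{I,j,n}\le\|\varphi_k\|_2\|\Gamma_{I,j,n}\|_2$,

$$\sum b_nc_IX^k_{I,j,n}\le\Big(\sum b_n^2c_I\|\Gamma_{I,j,n}\|_2\Big)^{1/2}\Big(\sum c_I\|\varphi_k\|_2X^k_{I,j,n}\Big)^{1/2}.$$

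The first sum on the right is $O(2^{-N})$ by Lemma 3.2. In the second we sum in $n$ by disjointness and apply (3.1). This gives $O(2^{-|u|/4}\|\varphi\|_2^2)=O(2^{N-|u|/4})$. The product is $O(2^{-|u|/8})$, which is summable in $u$. ∎

## 4. A covering lemma

From now on $d=2$. For $i\in\mathbb Z$ and an interval $v\subset[-2,3]$ with center $\theta_v$ and $|v|\le1$, let

$$L_{i,v}x=2^i\Big(\frac{x_1}{|v|},\ \frac{\theta_vx_1}{|v|}+x_2\Big),\qquad R_{i,v}=L_{i,v}\big((-\tfrac12,\tfrac12)^2\big).$$

The parallelogram $R_{i,v}$ has slope $\theta_v$, horizontal length $2^i/|v|$ and vertical width $2^i$. For a measure $\omega$ on $\mathbb R$ define

$$\rho_v(\sigma)=\Big(1+\frac{|\sigma-\theta_v|}{|v|}\Big)^{-100},\qquad\omega^*(v)=\int\rho_v\,d\omega.$$

Let $c_I\ge0$ be indexed by dyadic squares, with $\sum c_I\le1$, and put

$$F_i=\sum_{\ell(I)\ge2^i}c_I\frac{1_I}{|I|},\qquad F=\sup_iF_i.\tag{4.1}$$

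The selection in the next proof is of the kind used in [6] and [8].

**Lemma 4.1.** *Let $\omega$ have mass at most $1$, and let $A\ge1$. Let $\mathcal U(\lambda,A)$ be the union of the sets $AR$, over all $i$, $v$ and all translates $R$ of $R_{i,v}$ with $\omega^*(v)\langle F_i\rangle_R>\lambda$. Then $|\mathcal U(\lambda,A)|\lesssim A^4/\lambda$.*

**Proof.** We have $\omega^*(v)\lesssim\sum_BB^{-100}\omega(Bv)$, with $B=1,2,4,\dots$. It therefore suffices to prove the lemma with $\omega(Av)$ in place of $\omega^*(v)$, and to apply that result with parameters $cB^{99}\lambda$ and $AB$. We may consider a finite family of parallelograms $R$, with lengths $r_R$, widths $w_R$ and intervals $v_R$.

Suppose that squares with $\ell(I)>r_R$ account for half of $\langle F_i\rangle_R$. Then $F$ has average $\gtrsim\lambda$ on a ball of radius $Cr_R$ containing $R$. By the Hardy–Littlewood theorem, the corresponding sets $AR$ cover measure $O(A^2/\lambda)$. For the other $R$,

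$$\lambda|R|\le2\,\omega(Av_R)\sum_{w_R\le\ell(I)\le r_R}c_I\frac{|R\cap I|}{|I|}.\tag{4.2}$$

Order these $R$ by decreasing length. Let $M_2$ be the Hardy–Littlewood maximal operator in the variable $x_2$, and let $C_1$ be a large constant. Select $R$ unless $M_2(\sum1_{C_1AR_0})>1/2$ throughout $AR$, where the sum is over the previously selected $R_0$. By the weak type inequality for $M_2$, the union of all the sets $AR$ has measure $\lesssim A^2\sum|R|$, summed over selected $R$.

Fix a square $I$ and a slope $\theta$. Let $\mathcal S$ be the family of selected $R$ which meet $I$ and satisfy $\theta\in Av_R$ and $w_R\le\ell(I)\le r_R$. Let $R'$ be its last member, and let $z\in AR'$ be a point where the rejection criterion fails.

Any earlier $R\in\mathcal S$ is at least as long as $R'$. The slopes of $R$ and $R'$ differ by at most $A(|v_R|+|v_{R'}|)\le2A\ell(I)/r_{R'}$. Since both meet $I$, the set $C_1AR$ contains a segment of length $w_R$ on the vertical line through $z$, within distance $CA^2\ell(I)$ of $z$. By the choice of $z$, we get $\sum_{\mathcal S}w_R\lesssim A^2\ell(I)$. Consequently $\sum_{\mathcal S}|R\cap I|\lesssim A^2|I|$.

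Now sum (4.2) over selected $R$, writing $\omega(Av_R)$ as an integral in $\theta$. This gives $\lambda\sum|R|\lesssim A^2$. ∎

We choose $\omega$ by a variational argument familiar from optimal design [7].

**Lemma 4.2.** *Given finitely many intervals $\nu\subset[-2,3]$ and weights $m_\nu>0$, there is a probability measure $\omega$ such that*

$$\sum_\nu m_\nu\frac{\rho_\nu(\sigma)}{\omega^*(\nu)}\le\sum_\nu m_\nu\qquad\text{for all }\sigma\in\mathbb R.$$

**Proof.** Maximize $\sum m_\nu\log\omega^*(\nu)$ over probability measures on $[-2,3]$. For $\sigma\in[-2,3]$, differentiate along $(1-\varepsilon)\omega+\varepsilon\delta_\sigma$ at $\varepsilon=0$. Outside $[-2,3]$, each $\rho_\nu$ is smaller than at the nearest endpoint. ∎

## 5. Planar kernels: wave packets and the maximal operator

Let $\sigma(\xi)=-\xi_1/\xi_2$. A *wave packet* adapted to $(i,v)$ is a function $\Psi=|R_{i,v}|^{-1}\Theta\circ L_{i,v}^{-1}$, with $\Theta$ in a fixed bounded set of Schwartz functions and

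$$\operatorname{supp}\hat\Psi\subset\{|\xi_2|\approx2^{-i},\ \sigma(\xi)\in v\}.$$

We use two dyadic grids: the standard one, and the one consisting of the intervals $2^{-k}([0,1)+p+(-1)^k/3)$. For each $k$ there is a partition of unity $\sum\zeta_v=1$, indexed by the intervals of length $2^{-k}$ in both grids, with $\zeta_v$ a bump function supported in $v$.

Let $\tilde\psi$ be a Schwartz function on $\mathbb R$ whose Fourier transform is compactly supported away from $0$ and equals $1$ on a sufficiently large annulus. With $\tilde\psi_k=2^k\tilde\psi(2^k\cdot)$ define

$$\varphi_k^*(\sigma)=\sup_u\frac{|\tilde\psi_k*\varphi(\sigma-2^{-k}u)|}{(1+|u|)^{200}},\qquad\varphi_v=|v|\,\varphi_k^*(\theta_v)\quad\text{for }|v|=2^{-k}.$$

The multiplier of $K_j=K_j[\varphi]$ is

$$\hat K_j(\xi)=\int\varphi(\theta)\,\beta(2^j(\xi_1+\theta\xi_2))\,d\theta,\qquad\beta(\tau)=\int\chi(t)e^{-it\tau}\frac{dt}t.$$

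Let $\zeta\in C_0^\infty(-1,2)$ equal $1$ on $[-\frac12,\frac32]$. For $|v|=2^{i-j}\le1$, define $\Psi_{i,v}$ by

$$\varphi_v\,\hat\Psi_{i,v}(-\xi)=\hat K_j(\xi)\,\hat\psi_i(\xi)\,(\zeta\zeta_v)(\sigma(\xi)).$$

This is a wave packet. Indeed, in the coordinates $\eta=L_{i,v}^T\xi$,

$$\hat K_j=\int\varphi(\theta)\,\beta\Big(\eta_1+\eta_2\frac{\theta-\theta_v}{|v|}\Big)d\theta.$$

On the relevant support $|\eta_1|\lesssim|\eta_2|\approx1$. Each $\eta$-derivative thus pairs $\varphi$ with a Schwartz function of $(\theta-\theta_v)/|v|$ whose spectrum lies in a fixed annulus, and so it is $O(\varphi_v)$.

The remaining multiplier is $\hat K_j\big(1-\zeta(\sigma)\sum_{i\le j}\hat\psi_i^2\big)$. It equals $\hat\Phi(2^j\xi)$ for a Schwartz function $\Phi$ with seminorms $O(\|\varphi\|_1)$, because $|\xi_1+\theta\xi_2|\gtrsim|\xi|$ for $\theta\in[0,1]$ on the cone where $\zeta(\sigma)\ne1$. The associated maximal operator maps $H^1$ to $L^1$. If $\int\varphi=0$, then $\int\Phi=0$, and the sum over $j$ also maps $H^1$ to $L^1$. We discard this part.

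We may now work with one grid and finitely many $j$. Let $f$ be a Schwartz function with $\hat f$ compactly supported away from $0$, and put $f_i=\psi_i*f$. Only finitely many $(i,v)$ occur. We let $v$ range over the grid intervals of length at least some $2^{-K}$ which lie in a unit grid interval meeting $[-1,2]$. No bound will depend on $K$.

Let $f_i^\circ(x)$ be the supremum of $|f_i|$ on the dyadic square of side $2^i$ containing $x$, and set

$$F_i=\Big(\sum_{i'\ge i}(f_{i'}^\circ)^2\Big)^{1/2}.$$

This has the form (4.1), with $c_I=\int_I(F_{i_I}-F_{i_I+1})$. By Peetre's inequality ([10]; see [13, (2.4)]), $\sum c_I=\|F\|_1\lesssim\|f\|_{H^1}$. We normalize $\sum c_I=1$. Telescoping gives $\sum_i|f_i|^2/F_i\le2F$.

For any weights $m_v$, Cauchy–Schwarz now bounds the pairing of the main part with $g$ by

$$\sum_{i,v}\varphi_v\int|f_i|\,|\Psi_{i,v}*g^j|\lesssim\Big(\sum_v\frac{\varphi_v^2}{m_v}\Big)^{1/2}\Big(\sum_{i,v}m_v\int F_i\,|\Psi_{i,v}*g^j|^2\Big)^{1/2},\tag{5.1}$$

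where $2^j=2^i/|v|$.

Put $\Xi(\eta)=|\eta_2|^{100}(1+|\eta|)^{-300}$. If $\eta=L_{i,v}^T\xi$, then $|\eta_2|=2^i|\xi_2|$ and $|\eta_1|=|\eta_2|\,|\sigma(\xi)-\theta_v|/|v|$. Summing geometric series gives

$$\sum_i\Xi(L_{i,v}^T\xi)\lesssim\rho_v(\sigma(\xi)),\qquad\sup_j\sum_i\sum_{|v|=2^{i-j}}\Xi(L_{i,v}^T\xi)\lesssim1.\tag{5.2}$$

**Lemma 5.1.** *Let $\omega$ have mass at most $1$. There are sets $E_n$ with $|E_n|\lesssim2^{-n}$ and the following property. If $g=\sum b_ng_n$ with $g_n\in L^2$ vanishing on $E_n$, and if $v\subset\nu$ with $|v|=2^{-t}|\nu|$, then*

$$\omega^*(\nu)\int F_{i+t}\,|\Psi_{i,v}*g|^2\lesssim\sum_nb_n^2\,2^n\int|\hat g_n(\xi)|^2\,\Xi(L_{i,v}^T\xi)\,d\xi.$$

**Proof.** Let $E_n=\bigcup_{w\ge0}\mathcal U(c2^{n+w},C2^{w/8})$. By Lemma 4.1, $|E_n|\lesssim2^{-n}$. Tile the plane by translates $R$ of $R_{i,v}$, and put $H(R)=\omega^*(\nu)\langle F_{i+t}\rangle_R$.

Let $R'$ be the translate of $R_{i+t,\nu}$ concentric with $R$. It has the same length as $R$ and $2^t$ times the width. Each dyadic square of side $2^{i+t}$ that meets $R$ lies in $CR'$, and at most a fraction $2^{-t}$ of it lies in $R$. Since $F_{i+t}$ is constant on these squares, $\langle F_{i+t}\rangle_R\lesssim\langle F_{i+t}\rangle_{CR'}$. Covering $CR'$ by $O(1)$ translates of $R'$, we find for suitable $c$ and $C$ that

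$$H(R)>2^{n+w}\quad\Longrightarrow\quad2^{1+w/8}R\subset E_n.\tag{5.3}$$

Write $\Theta=\partial_2^{50}\Theta_1$ with $\Theta_1$ Schwartz. Let $\zeta_1\in C_0^\infty((-\frac12,\frac12)^2)$ equal $1$ near $0$. Set $\Theta^0=\Theta$, and for $w\ge1$ set

$$\Theta^w=\partial_2^{50}\big[(1-\zeta_1(2^{-w/8}\cdot))\Theta_1\big].$$

Let $\Psi^w$ be the corresponding rescaled functions. We have $|\widehat{\Theta^w}(\eta)|\lesssim2^{-2w}|\eta_2|^{50}(1+|\eta|)^{-152}$. Sobolev's inequality on each $R$ therefore gives

$$\sum_R|R|\sup_R|\Psi^w*h|^2\lesssim2^{-4w}\int|\hat h(\xi)|^2\,\Xi(L_{i,v}^T\xi)\,d\xi.\tag{5.4}$$

Suppose that $2^{n'}<H(R)\le2^{n'+1}$. By Cauchy–Schwarz,

$$|\Psi_{i,v}*g|^2\lesssim\sum_nb_n^2\,2^{|n-n'|}|\Psi_{i,v}*g_n|^2.$$

If $n=n'-w$ with $w\ge1$, then (5.3) shows that $\Psi_{i,v}*g_n=\Psi^w*g_n$ on $R$. Hence

$$H(R)\sup_R|\Psi_{i,v}*g|^2\lesssim\sum_nb_n^2\,2^n\sum_{w\ge0}2^{2w}\sup_R|\Psi^w*g_n|^2.$$

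Multiply by $|R|$, sum over $R$, and use (5.4). ∎

**Proof of Theorem 1.3(ii).** We first show that (2.1) implies

$$\sum_v\frac{\varphi_v^2}{\int\rho_v|\varphi|}\lesssim N.\tag{5.5}$$

Let $|v|=2^{-k}$. Since $\tilde\psi$ is the derivative of a Schwartz function, $\varphi_v$ is a supremum of quantities $|v|\,|\int\varphi Y'|$, where $|Y^{(a)}|\lesssim|v|^{-a}\rho_v^2$ for $a\le2$. Write $Y'=\sum_{v'}(Y\zeta_{v'})'$, summed over the intervals $v'$ of length $2^{-k}$ in both grids. Each term has mean zero and is supported in $v'$. Expanding $\varphi$ in the martingale differences of the grid of $v'$ gives

$$\varphi_v\lesssim\sum_{v'}\rho_v(\theta_{v'})^2\sum_{k'>k}2^{k-k'}\|\Delta_{k'}\varphi\|_{L^1(v')}.$$

By (2.3) and Cauchy–Schwarz,

$$\varphi_v^2\lesssim\Big(\int\rho_v|\varphi|\Big)\sum_{v'}\rho_v(\theta_{v'})\sum_{k'>k}2^{k-k'}\epsilon_{k'}(v').$$

Now (5.5) follows from Lemma 2.2, applied to both grids.

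Next let $\|\varphi\|_{L\log^{1/2}L}\le1$. Use (2.2) to define $d\omega=c\sum_NN^{1/2}w_N|\varphi^N|\,d\theta$, with $c$ so small that the mass is at most $1$. Since $\varphi_v\le\sum_Nw_N(\varphi^N)_v$, Cauchy–Schwarz and (5.5) give

$$\sum_v\frac{\varphi_v^2}{\omega^*(v)}\lesssim\sum_NN^{-1/2}w_N\sum_v\frac{(\varphi^N)_v^2}{\int\rho_v|\varphi^N|}\lesssim\sum_NN^{1/2}w_N\lesssim1.$$

Take $m_v=\omega^*(v)$ in (5.1). By Lemma 5.1 with $t=0$, and the second bound in (5.2), the last sum in (5.1) is

$$\lesssim\sum_nb_n^2\,2^n\sum_j\|g_n^j\|_2^2\lesssim1,$$

because the sets $S_j$ are disjoint. Lemma 2.1 completes the proof. ∎

## 6. Kernels in $H^1(S^1)$: preliminary reductions

Decompose $\Omega$ into atoms of mean zero. The atoms on long arcs add up to a bounded function, which is covered by Theorem 1.1. The others fall into boundedly many groups. After a rotation, each group becomes a sum of $H^1(\mathbb R)$ atoms in the variable $\theta\in[0,1)$.

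Thus we may assume that $\|\varphi\|_{H^1(\mathbb R)}\le1$, and that $T_\Omega$ is convolution with $\sum_jK_j$ plus a bounded multiple of the identity. In (5.1) we now have $g^j=g$.

Let $G_k$ be the function

$$\Big(\sum_{|v|\ge2^{-k}}(\varphi_v/|v|)^2\,1_v\Big)^{1/2},$$

with its nonzero values rounded up to powers of two. We have $\varphi_v/|v|\lesssim\inf_v\varphi_k^*$ for $|v|=2^{-k}$. Peetre's inequality thus shows that $G=\sup_kG_k$ satisfies $\|G\|_1\lesssim1$.

For $|v|=2^{-k}$ put $m_v=\int_vG_k$, and discard the intervals with $m_v=0$. Telescoping gives $\sum_v\varphi_v^2/m_v\le2\|G\|_1$. By (5.1) it remains to prove

$$\mathcal E:=\sum_{i,v}m_v\int F_i\,|\Psi_{i,v}*g|^2\lesssim1.\tag{6.1}$$

Call an interval $\nu$ of length $2^{-k}$ a *top* if $G_k>G_{k-1}$ on $\nu$, where $G_{-1}=0$. Since the values of $G_k$ are powers of two,

$$\sum_{\text{tops}}m_\nu\le2\|G\|_1\lesssim1.$$

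Each $v$ belongs to the *tree* of the smallest top $\nu\supset v$. Define its depth $t(v)$ by $|v|=2^{-t(v)}|\nu|$. Then $m_v=2^{-t(v)}m_\nu$.

Call $v$ *steep* if every top $\nu\subsetneq v$ satisfies $m_\nu<m_v/2$, and *flat* otherwise.

**Lemma 6.1.** $\sum_{v\text{ flat}}m_v\le6\sum_{\text{tops}}m_\nu$.

**Proof.** Assign to each interval $v$ the top $\nu\subsetneq v$ of largest weight, if there is one, breaking ties by a fixed ordering. The intervals assigned to a given $\nu$ form a chain of consecutive ancestors of $\nu$. Divide this chain into segments according to trees. The weights halve at each step down a segment.

The flat members of the chain have weight at most $2m_\nu$, so those in the highest segment contribute at most $4m_\nu$. Every other segment begins with a top $\nu'$ and contributes at most $2m_{\nu'}$. Each top $\nu'$ belongs to at most one chain, and the claim follows. ∎

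Let $\mathcal N$ consist of the tops and the flat intervals, so that $\sum_{\mathcal N}m_\nu\lesssim1$. For steep $v$ write

$$F_i=F_{i+t(v)}+\sum_{0\le q<t(v)}\ \sum_{\ell(I)=2^{i+q}}c_I\frac{1_I}{|I|}.$$

Then $\mathcal E\lesssim\mathcal E_1+\mathcal E_2$, where

$$\mathcal E_1=\sum_{\nu\in\mathcal N}m_\nu\sum_{t\ge0}2^{-t}\sum_{\substack{v\subset\nu\\|v|=2^{-t}|\nu|}}\sum_i\int F_{i+t}\,|\Psi_{i,v}*g|^2,$$

$$\mathcal E_2=\sum_{q\ge0}\sum_I\sum_{\substack{v\text{ steep}\\t(v)>q}}c_Im_v\,\langle|\Psi_{i_I-q,v}*g|^2\rangle_I.$$

Choose $\omega$ by Lemma 4.2 for the family $\mathcal N$, and let $E_n$ be the sets in Lemma 5.1. For each $t$, the sum of $\rho_v$ over $v\subset\nu$ with $|v|=2^{-t}|\nu|$ is $O(\rho_\nu)$. Lemma 5.1 and the first bound in (5.2) therefore give

$$\mathcal E_1\lesssim\sum_nb_n^2\,2^n\int|\hat g_n(\xi)|^2\sum_{\nu\in\mathcal N}m_\nu\frac{\rho_\nu(\sigma(\xi))}{\omega^*(\nu)}\,d\xi\lesssim1.$$

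For $\mathcal E_2$ we use the disjointness of the $g_n$. It gives $\sum_n|\Psi_{i,v}*g_n|\lesssim1$, and hence

$$|\Psi_{i,v}*g|^2\lesssim\sum_nb_n^2\,|\Psi_{i,v}*g_n|.$$

Thus (6.1), with exceptional sets $E_n\cup E_n'$, follows from the next proposition.

**Proposition 6.2.** *For each $n$ there is a set $E_n'$ with $|E_n'|\lesssim2^{-n}$ and the following property. If $|h|\le1$, $\|h\|_2^2\lesssim2^{-n}$ and $h=0$ on $E_n'$, then for all $q\ge0$*

$$\sum_I\sum_{\substack{v\text{ steep}\\t(v)>q}}c_Im_vX_{I,v}\lesssim2^{-q/4},\qquad\text{where }X_{I,v}=\langle|\Psi_{i_I-q,v}*h|\rangle_I.\tag{6.2}$$

## 7. Kernels in $H^1(S^1)$: the weak type estimate

We prove Proposition 6.2. Put $\lambda=2^n$. We begin with a stopping time for each top, in the manner of [3].

For a dyadic number $\ell$ let $\pi_\ell=\sum_{\ell(I)=\ell}c_I\delta_{x_I}$. For a top $\nu$, a *$(\nu,\ell)$-cell of order $p\ge0$* is the image under $L_{\log_2\ell,\nu}$ of a dyadic square of side $2^p$. It has length $2^p\ell/|\nu|$ and width $2^p\ell$. Call such a cell $\tau$ *heavy* if $m_\nu\pi_\ell(\tau)>\lambda|\tau|$.

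For $\ell(I)=\ell$, let $\tau(I,\nu)$ be the largest heavy cell containing $x_I$. If there is none, let it be the cell of order zero containing $x_I$. Denote its order by $p(I,\nu)$. For fixed $\nu$ and $\ell$ these cells are equal or disjoint, and

$$m_\nu\pi_\ell(\tau)\le4\lambda|\tau|\qquad\text{for every cell }\tau\supset\tau(I,\nu).\tag{7.1}$$

Let $E_n'$ be the union of the dilates $C\tau$ of the maximal heavy cells, over all $\nu$ and $\ell$. Then

$$|E_n'|\lesssim\lambda^{-1}\sum_\nu m_\nu\sum_\ell\|\pi_\ell\|\lesssim\lambda^{-1}.$$

Fix $q$. For $v$ in the tree of $\nu$ set

$$s(I,v)=t(v)-q-p(I,\nu).$$

The packet $\Psi_{i_I-q,v}$ is then $2^{s(I,v)}$ times as long as $\tau(I,\nu)$.

**Lemma 7.1.** *Let $\ell(I)=\ell=2^{i+q}$, let $\delta$ be dyadic, and put $r=2^i/\delta$. Let $e$ be a grid interval with $2^q\delta\le|e|\le1$. Let $P$ be the parallelogram centered at $x_I$ with slope $\theta_e$, length $r$ and width $r|e|$. Then for $u\in L^2$,*

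$$\sum_{v\subset e,\ |v|=\delta}\frac\delta{|e|}\langle|\Psi_{i,v}*u|\rangle_I\lesssim2^{-q/2}\Big(\sum_{w\ge0}2^{-2w}\langle|u|^2\rangle_{2^wP}\Big)^{1/2}.$$

**Proof.** Let $z(x)$ be affine coordinates in which $P$ is the unit square centered at $0$. Write $u=(1+|z|^2)^2u_1$. We have $I\subset CP$ and $x_I+R_{i,v}\subset CP$.

Expand the polynomial $(1+|z|^2)^2$ about a point $y\in I$. This bounds $|\Psi_{i,v}*u(y)|$ by a constant times a finite sum of terms $|\Psi*u_1(y)|$. Each $\Psi$ is the product of $\Psi_{i,v}$ and a polynomial independent of $y$, and it is again a wave packet adapted to $(i,v)$.

The spectrum of $\Psi$ lies in $\{|\xi_1+\theta_v\xi_2|\lesssim1/r\}$. Bernstein's inequality on lines of slope $\theta_v$ therefore gives

$$\langle|\Psi*u_1|^2\rangle_I\lesssim\frac1{r\ell}\|\Psi*u_1\|_2^2\lesssim\frac1{r\ell}\int_{\sigma(\xi)\in v}|\hat u_1|^2.$$

Sum over the disjoint intervals $v$, observe that $\delta/(|e|r\ell)=2^{-q}/|P|$, and apply Cauchy–Schwarz. ∎

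### The terms with $s<0$

Fix $I$, $\nu$ and $s=s(I,v)<0$. This fixes the depth of $v$. Since $t(v)>q$, we have $p(I,\nu)>|s|$, so $\tau(I,\nu)$ is heavy.

Apply Lemma 7.1 to the intervals $e\subset\nu$ with $|e|=2^q|v|$. Then $P$ has width $\ell(I)$, and $2^{|s|}P\subset C\tau(I,\nu)\subset E_n'$. It follows that

$$\sum_vm_vX_{I,v}\lesssim m_\nu\,2^{-q/2-|s|}.$$

Summing in $s$, $\nu$ and $I$ gives a contribution $O(2^{-q/2})$ to (6.2).

### An orthogonality estimate

Define a measure on the line of slopes by

$$\mu(U)=\lambda\int_{\sigma(\xi)\in U}|\hat h(\xi)|^2\,d\xi.$$

Its mass is $O(1)$. The *class* of $v$ is the least $\kappa\in\{1,2,4,\dots\}$ such that $\mu(v)\le\kappa m_v$.

**Lemma 7.2.** *Fix a top $\nu$, a class $\kappa$, an integer $s\ge0$ and a number $\Lambda>0$. Let $\mathcal I$ be a family of squares. Suppose each $I\in\mathcal I$ is given a $(\nu,\ell(I))$-cell $\tau_I\ni x_I$ of order $p_I$ with*

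$$m_\nu\pi_{\ell(I)}(\tau_I)\le\Lambda\lambda|\tau_I|.$$

*Assume that the cells given to squares of the same size are equal or disjoint. Then*

$$\sum c_Im_vX_{I,v}\lesssim m_\nu\,(\Lambda\kappa\,2^{-s-q})^{1/2},$$

*where the sum is over $I\in\mathcal I$ and over $v$ of class $\kappa$ in the tree of $\nu$ with $t(v)=q+p_I+s$.*

**Proof.** Divide $\nu$ into $2^s$ intervals $e$ of equal length. Let $U_e$ be the union of all $v\subset e$ of class $\kappa$ in the tree of $\nu$. Passing to maximal intervals gives $\sum_e\mu(U_e)\le\kappa m_\nu$.

Let $h_{\ell,e}$ be the Fourier projection of $h$ to $\{\sigma(\xi)\in U_e,\ |\xi_2|\approx2^q/\ell\}$. Then

$$\lambda\sum_{\ell,e}\|h_{\ell,e}\|_2^2\lesssim\kappa m_\nu.\tag{7.2}$$

In the terms with $\ell(I)=\ell$ and $v\subset e$, we may replace $h$ by $h_{\ell,e}$.

The parallelogram $P$ in Lemma 7.1 now has the same width as $\tau_I$ and $2^s$ times its length, so $\tau_I\subset CP$. Let $M_e$ be the maximal operator over the dilates of $R_{0,e}$. It is of weak type $(1,1)$, uniformly in $e$. For each $I$ and $e$, Lemma 7.1 gives

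$$\sum_{v\subset e}m_vX_{I,v}\lesssim m_\nu\,2^{-s-q/2}\inf_{\tau_I}\big(M_e|h_{\ell,e}|^2\big)^{1/2}.$$

Let $W_\ell=\sum c_I1_{\tau_I}/|\tau_I|$, summed over $I\in\mathcal I$ of side $\ell$. Then $\|W_\ell\|_1\le\|\pi_\ell\|$ and $\|W_\ell\|_\infty\le\Lambda\lambda/m_\nu$. By Kolmogorov's inequality,

$$\int W_\ell\,\big(M_e|h_{\ell,e}|^2\big)^{1/2}\lesssim\big(\|\pi_\ell\|\,\Lambda\lambda/m_\nu\big)^{1/2}\|h_{\ell,e}\|_2.$$

Sum in $\ell$ and $e$ by Cauchy–Schwarz, using (7.2) and $\sum_\ell\|\pi_\ell\|=1$. ∎

Call $(I,\nu)$ *$\kappa$-light* if the cell $\tau$ of order zero containing $x_I$ satisfies

$$m_\nu\pi_{\ell(I)}(\tau)\le\kappa^{-2}\lambda|\tau|.$$

Consider the terms of (6.2) in which $v$ has class $\kappa$, lies in the tree of $\nu$, and $(I,\nu)$ is $\kappa$-light. Apply Lemma 7.2 with the cells of order zero and $\Lambda=\kappa^{-2}$, and sum over $s$ and $\nu$. These terms contribute $O(\kappa^{-1/2}2^{-q/2})$, which is summable in $\kappa$.

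Let $S(\kappa,s)$ be the sum of the remaining terms of (6.2) with class $\kappa$ and $s(I,v)=s\ge0$. By (7.1) and Lemma 7.2,

$$S(\kappa,s)\lesssim\kappa^{1/2}\,2^{-(s+q)/2}.\tag{7.3}$$

We shall prove the complementary estimate

$$S(\kappa,s)\lesssim\kappa^{-1}\log(2\kappa).\tag{7.4}$$

The geometric mean of these two bounds is $O(\kappa^{-1/8}2^{-(s+q)/4})$. Summing in $\kappa$ and $s$ then gives (6.2).

### A counting argument

For $\kappa=1$, (7.4) follows from (7.3). For $\kappa>1$ we have $m_v<2\mu(v)/\kappa$, and $X_{I,v}\lesssim1$. Hence

$$S(\kappa,s)\lesssim\kappa^{-1}\int\sum_{(I,v)}c_I\,1_v(\sigma)\,d\mu(\sigma),\tag{7.5}$$

where the sum is over the pairs occurring in $S(\kappa,s)$.

Fix $\sigma$ and $\ell$. Let $\nu_1\supsetneq\nu_2\supsetneq\cdots$ be the tops whose trees contain a steep interval containing $\sigma$. Let $v_a$ be the smallest such interval in the tree of $\nu_a$. Then $\nu_{a+1}\subsetneq v_a$, and steepness gives

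$$m_{\nu_{a+u}}\le2^{-u}m_{v_a},\qquad u\ge1.\tag{7.6}$$

Since $s$ is fixed, for each $I$ and $a$ at most one interval $v\ni\sigma$ in the tree of $\nu_a$ occurs in (7.5). Let $Y_a$ be the set of centers of the squares of side $\ell$ for which one does occur. It suffices to show that

$$\sum_a\pi_\ell(Y_a)\lesssim\log(2\kappa)\,\|\pi_\ell\|.\tag{7.7}$$

Let $\mathcal P_a$ be nested tilings of the plane by parallelograms of slope $\sigma$, width $\ell$ and length $\ell/|\nu_a|$. Call $P\in\mathcal P_a$ *dense* if

$$m_{\nu_a}\pi_\ell(P)>c\,\kappa^{-2}\lambda|P|,$$

where $c$ is a small constant. Among the dense parallelograms of all the tilings, the maximal ones are disjoint.

A $(\nu_a,\ell)$-cell of order zero is covered by $O(1)$ members of $\mathcal P_a$. The pairs under consideration are not $\kappa$-light, so each $y\in Y_a$ lies in $CP$ for some dense $P\in\mathcal P_a$. Hence $y\in CP'$ for a maximal dense $P'\in\mathcal P_{a'}$ with $a'\ge a$.

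Let $a(y)$ be the largest index $a'$ such that $y\in CP'$ for a maximal dense $P'\in\mathcal P_{a'}$. Then

$$\sum_a\pi_\ell(Y_a)=\sum_{u\ge0}\pi_\ell\{y:\ y\in Y_{a(y)-u}\}.\tag{7.8}$$

Let $P\in\mathcal P_{a+u}$ be dense, with $u\ge1$. Consider the $(\nu_a,\ell)$-cells of order $t(v_a)$. They have length $\ell/|v_a|$ and width $\ell|\nu_a|/|v_a|$. Since $\sigma\in\nu_a$, the set $CP$ meets $O(|v_a|/|\nu_{a+u}|)$ of them.

If such a cell $\tau$ contains a point $x_I\in Y_a$, then it contains $\tau(I,\nu_a)$, because $s\ge0$ implies $p(I,\nu_a)\le t(v_a)$. By (7.1),

$$\pi_\ell(\tau)\le\frac{4\lambda\ell^2}{|v_a|\,m_{v_a}}.$$

Using (7.6) and the density of $P$, we obtain

$$\pi_\ell(Y_a\cap CP)\lesssim\frac{\lambda|P|}{m_{v_a}}\le2^{-u}\frac{\lambda|P|}{m_{\nu_{a+u}}}\lesssim2^{-u}\kappa^2\,\pi_\ell(P).$$

Sum this over the maximal dense $P$. The term with index $u$ in (7.8) is then $\lesssim\min(1,2^{-u}\kappa^2)\|\pi_\ell\|$, and (7.7) follows. This proves (7.4), Proposition 6.2 and Theorem 1.2. ∎
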